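\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Definition}{\bigskip\noindent{\bfseries Definition: }}
\def\A{\mathsf{A}}
\def\G{\mathsf{G}}
\def\M{\mathsf{M}}
\def\1{\mathsf{1}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\s{\sigma}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Supercritical branching on sequence space:\\
a sharp epistasis criterion for the relaxation of ancestral types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multitype branching processes whose types are binary sequences of
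length $L$, with mutation rate $\mu$ per site and an arbitrary fitness
landscape. Let $\eps$ bound the largest eigenvalue, and $\s$ the Euclidean
row norms, of the epistasis matrix. We prove that if $\eps+C\s<4\mu$, with
$C$ a universal constant, then the mean semigroup and the ancestral type
distribution relax in time of order $\log L$, however strong selection is,
and there is no error threshold. The constant $4$ is optimal, and near the
threshold so is our bound $\sqrt{\mu(4\mu-\eps-C\s)}$ on the spectral gap.
Equivalently, we obtain a sharp dimension-free gap criterion for quantum
spin systems with a transverse field and an arbitrary classical interaction.
The main tool is an exact matrix Riccati equation for the cross-ratios of
the reproductive values.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A supercritical branching population with an irreducible finite set of types
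forgets its founder. By the Kesten--Stigum theorem \cite{KS,AN}, its
composition approaches the left Perron--Frobenius eigenvector $\pi$ of the
mean generator. Georgii and Baake \cite{GB} showed that the ancestors of its
typical members are distributed according to $\alpha=\pi h$, where $h$ is the
right eigenvector, and that the types along typical lineages follow a Markov
chain, the retrospective mutation chain. These are theorems about a fixed set
of types. In the application behind them \cite{HRWB}, however, the types are
genetic sequences of some large length $L$, so that there are $2^L$ of them.
The time needed to reach the limits may then be exponential in $L$, and the
limits may change abruptly with the mutation rate. This is Eigen's error
threshold \cite{Eigen}. One would like to read off from the fitness landscape
whether it can occur.

Answers are available for special landscapes. If fitness depends only on the
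number of mutations, or on finitely many such counts, there is a
low-dimensional variational principle \cite{HRWB,BBBK,BG}, and for
permutation invariant models the spectral gap has been studied in
\cite{JJ,MW23}. The model is equivalent to a quantum spin system in a
transverse field \cite{BBW}, so perturbation theory applies when each site
interacts weakly with boundedly many others \cite{Yar,BDL}; Hamiltonians with
a Lee--Yang property are treated in \cite{RT}. Closest to our subject is
recent work of Manai and Warzel \cite{MW26}. For pair interactions they bound
the susceptibility, uniformly in the longitudinal field, under a norm
condition on the coupling matrix which is sharp for the Curie--Weiss model.
For \emph{classical} Gibbs measures, spectral conditions of this kind go back
to \cite{BB,EKZ}, and general interactions with a sufficiently small Hessian
are covered in \cite{AJKPV}. There the measure is given explicitly, whereas
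$\pi$ and $\alpha$ are known only through an eigenvalue problem.

Here we allow arbitrary landscapes, without symmetry, locality, sign
conditions or a bound on the order of the interactions. Our hypothesis
involves only the \emph{epistasis matrix}, which records how far the effects
of two mutations fail to add up. Let $\eps$ be its largest eigenvalue and
$\s$ the largest Euclidean norm of a row, both maximized over the genetic
background, and let $\mu$ be the mutation rate per site. Our main findings are
these.
\begin{itemize}
\item If $\eps+C\s<4\mu$, then the spectral gap is bounded below independently
of $L$ and of the strength of selection, and the Perron--Frobenius
asymptotics hold with uniformly small \emph{relative} error after a time of
order $\log L$ (Theorem \ref{main}). The same is true if $\eps,\s\le\mu$.
\item The constant $4$ cannot be increased, and near the threshold our bound on
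the gap is asymptotically attained by the Curie--Weiss landscape (Remark
\ref{rem:sharp}). Thus, among all landscapes with small $\s$, this mean-field
example is the first to lose its gap.
\end{itemize}
For the population this has the following consequences.
\begin{itemize}
\item There is no error threshold: $\pi$ and $\alpha$ obey the variance bounds
of product measures, and the susceptibility per site is bounded (Theorem
\ref{nothreshold}).
\item In a pure birth population founded by one individual, the actual
ancestral type frequencies are close to $\alpha$ after a time linear in $L$,
and it suffices to look back a time of order $\log L$ (Theorem \ref{actual}).
\end{itemize}

The first ingredient of the proof is an exact Riccati equation for the matrix
of cross-ratios of the reproductive values (Theorem \ref{riccati}). Its
nonlocal part preserves positive semidefiniteness, so that a maximum principle
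in the manner of Hamilton \cite{Ham} applies. The plan of bounding a gap
through the second derivatives of the logarithm of the ground state is
borrowed from the continuum theory \cite{BL,SWYY,AC}. The second ingredient
yields the sharp constant. We compare the cross-ratio matrix with a diagonal
matrix which depends on the genotype and solves a differential equation of its
own, and we confine this solution by a convex Lyapunov function (Proposition
\ref{weights}).

Section \ref{sec:model} introduces the model, and Section \ref{sec:results}
states the results. The Riccati equation is presented in Section
\ref{sec:riccati}. All proofs are in Section \ref{sec:proofs}.

\section{The model and basic facts}
\label{sec:model}

The set of types is $S=\{0,1\}^L$. For $x\in S$ and sites
$i,j\in\{1,\dots,L\}$, let $x^i$ be the sequence $x$ with site $i$ flipped,
$x^{ij}=(x^i)^j$, and $D_if(x)=f(x^i)-f(x)$. We consider a continuous-time
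multitype Markov branching process as in \cite{AN,GB}, with mean generator
\begin{equation}\label{A}
\A f(x)=r(x)f(x)+\sum_{i}q_i(x)\,D_if(x).
\end{equation}
The \emph{fitness landscape} $r:S\to\RR$ is arbitrary. The mutation rate
$q_i(x)=q_i(x_i)>0$ depends only on the letter at site $i$, and we put
\[
\mu_i=\sqrt{q_i(0)\,q_i(1)},\qquad \mu=\min_i\mu_i .
\]
The entry $\M_t(x,y)$ of $\M_t=e^{t\A}$ is the expected number of individuals
of type $y$ at time $t$ when the founder has type $x$.

Let $\lambda$ be the principal eigenvalue of $\A$, with positive left and right
eigenvectors $\pi$ and $h$, normalized by $\ip{\pi,\1}=\ip{\pi,h}=1$. The
\emph{ancestral distribution} is $\alpha(x)=\pi(x)h(x)$. The
\emph{retrospective mutation chain} has the generator
\[
\G f(x)=\sum_i q_i(x)\,\frac{h(x^i)}{h(x)}\,D_if(x).
\]
The operator $\A$ is self-adjoint with respect to the weights
$m(x)=\prod_i q_i(x)^{-1}$. Hence $\alpha$ is proportional to $mh^2$, and $\G$
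is reversible with respect to $\alpha$. We write $\gap$ for the distance
between the two largest eigenvalues of $\A$, which is also the spectral gap
of $\G$.

Let $X(t)$ be the population at time $t$, and let $A^u(t)$ be the empirical
distribution, taken over $X(t)$, of the type of the ancestor at time $t-u$.
If $\lambda>0$ then, by \cite[Theorem 3.1 and its proof]{GB}, almost surely on
survival
\begin{equation}\label{GBlimit}
\lim_{t\to\infty}A^u(t)=\alpha^u,\qquad\text{where}\quad
\alpha^u(x)=\pi(x)\,e^{-\lambda u}\,\M_u\1(x),
\end{equation}
and $\alpha^u\to\alpha$ as $u\to\infty$.

We measure the loss of memory by Birkhoff's projective diameter \cite{Bir},
\[
\Delta(t)=\max_{x,x',y,y'\in S}\
\log\frac{\M_t(x,y)\,\M_t(x',y')}{\M_t(x,y')\,\M_t(x',y)} .
\]
Multiplying numerator and denominator by $\pi(x')h(y')$ and summing each over
$x',y'$, we find
\begin{equation}\label{PF}
e^{-\Delta(t)}\le\frac{e^{-\lambda t}\,\M_t(x,y)}{h(x)\,\pi(y)}
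=\frac{e^{t\G}(x,y)}{\alpha(y)}\le e^{\Delta(t)}
\qquad\text{for all }x,y\in S.
\end{equation}
In particular, $e^{-\Delta(u)}\le\alpha^u/\alpha\le e^{\Delta(u)}$. So $\Delta$
controls the mean population, the retrospective chain and the limit
\eqref{GBlimit} at once, even at exponentially rare types.

Throughout, $|\cdot|$ is the Euclidean norm on $\RR^L$, $\preceq$ and $\prec$
refer to the order of symmetric matrices, and $\circ$ is the entrywise product.
A scalar in a matrix inequality stands for that multiple of the identity.

\section{Results}
\label{sec:results}

The \emph{epistasis matrix} in the background $x$ is the symmetric
$L\times L$ matrix with entries
\[
E_{ij}(x)=r(x^{ij})-r(x^i)-r(x^j)+r(x)\quad(i\ne j),\qquad E_{ii}(x)=0 .
\]
We use only two of its characteristics,
\[
\eps=\max_{x}\ \lambda_{\max}\big(E(x)\big),\qquad
\s=\max_{x,i}\Big(\sum_jE_{ij}(x)^2\Big)^{1/2}.
\]
Both are nonnegative and at most the largest operator norm $\|E(x)\|$. Neither
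changes when an additive landscape $\sum_i s_ix_i$, of any size, is added to
$r$. Put $C=20000$; we have not tried to optimize this number.

\Definition
A rate $\gamma>0$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(I)] $\gamma\le\mu$ and $\gamma^2\le\mu\,(4\mu-\eps-C\s)$;
\item[(II)] $\gamma=\mu/2$ and $\eps,\s\le\mu$.
\end{itemize}

\medskip
Condition (I) can be met whenever $\eps+C\s<4\mu$. Condition (II) is included
because it involves no large constant. Our main result reads as follows.

\begin{thm}[Dimension-free Perron--Frobenius theorem]\label{main}
Let $\gamma$ be admissible. Then $\gap\ge\gamma$, and
\begin{equation}\label{eq:main}
\Delta(t)\le 9L^2e^{-\gamma t}\qquad\text{whenever }\gamma t\ge\log4 .
\end{equation}
In particular, if $\eps+C\s<4\mu$ then
\begin{equation}\label{eq:gap}
\gap\ \ge\ \min\Big\{\mu,\ \sqrt{\mu\,(4\mu-\eps-C\s)}\Big\}.
\end{equation}
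\end{thm}

The proof is completed in Section \ref{subsec:appl}.

\begin{rem}\label{rem:sharp}
(a) \emph{Optimality.} Write $z_i=2x_i-1$, let $q_i\equiv\mu$, and consider the
Curie--Weiss landscape $r(x)=\frac{\beta}{8L}(\sum_iz_i)^2$. Then
$E_{ij}=\beta z_iz_j/L$ for $i\ne j$, so $\eps=\beta(1-1/L)$ and
$\s\le\beta/\sqrt L$. For $0<\beta<4\mu$ it is known that
\[
\gap\to\sqrt{\mu(4\mu-\beta)}\qquad\text{as }L\to\infty;
\]
see \cite[Section 1.2]{MW23}. Hence \eqref{eq:gap} is asymptotically an
equality for every $\beta\in[3\mu,4\mu)$. Letting $\beta\uparrow4\mu$ shows
that the constant $4$ cannot be increased, whatever the value of $C$. The time
scale $\log L$ is optimal too, since $\Delta(t)=2L\log\coth(\mu t)$ for
$r\equiv0$.

(b) \emph{Quantum spin systems.} Conjugation by $\sqrt m$ turns $-\A$ into the
Hamiltonian
\[
-\sum_i\mu_i\,\mathsf X_i-V(\mathsf Z_1,\dots,\mathsf Z_L),
\]
where $\mathsf X_i,\mathsf Z_i$ are Pauli matrices and $V=r-\sum_iq_i$ has the
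same epistasis matrix as $r$. Every Hamiltonian of this form with $\mu_i>0$
arises in this way, and \eqref{eq:gap} bounds the gap above its ground state.

(c) \emph{Limitations.} The criterion is optimal for the class of all
landscapes, but it is not necessary for an individual one. We do not know
whether the term $C\s$ is needed; for pair interactions the susceptibility bound
of \cite{MW26} has no such term, but involves a two-sided norm. Alphabets with
more than two letters are not treated here.
\end{rem}

Without selection, and with $q_i\equiv\mu$, the gap is $2\mu$. Weak epistasis
can reduce this value only slightly.

\begin{thm}[Weak epistasis]\label{weak}
If $\eps,\s\le\mu$, then $\gap\ge2\mu-\frac12\max(\eps,\s)$.
\end{thm}

We turn to the error threshold. For a trait $F:S\to\RR$ put
$\delta_i(F)=\max_x|D_iF(x)|$, and let $\lambda_F(\vartheta)$ be the principal
eigenvalue for the landscape $r+\vartheta F$. Its derivative is the ancestral
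mean of $F$ \cite{HRWB}, so its second derivative is the susceptibility of
that mean to selection on $F$.

\begin{thm}[Absence of an error threshold]\label{nothreshold}
Let $\gamma$ be admissible. Then, for every $F$,
\[
\Var_\pi(F)\le\frac32\sum_i\delta_i(F)^2,\qquad
\Var_\alpha(F)\le\frac1{2\gamma}\sum_i\mu_i\,\delta_i(F)^2,\qquad
0\le\lambda_F''(0)\le\frac1{\gamma^2}\sum_i\mu_i\,\delta_i(F)^2 .
\]
\end{thm}

\begin{rem}
If all mutation rates are multiplied by $\zeta$, the principal eigenvalue
becomes $\zeta\lambda_r(\zeta^{-1}-1)$. Its second derivative at $\zeta=1$ is
$\lambda_r''(0)$. Suppose that the $\mu_i$ and $\delta_i(r)$ are bounded
uniformly in $L$. On any range of mutation rates with a common admissible
$\gamma$, every limit of the mean fitness per site $\lambda/L$ then has a
Lipschitz derivative. This excludes the kink which defines a fitness threshold
in \cite{HRWB}.
\end{rem}

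The last theorem concerns the population itself rather than its mean. It makes
the double limit in \eqref{GBlimit} effective. For simplicity we take the pure
birth model in which an individual of type $x$ splits into two individuals of
type $x$ at rate $r(x)$, and each of its sites flips at rate $\mu$. We write
$\|\cdot\|_1$ for the $\ell^1$ norm on $\RR^S$.

\begin{thm}[Ancestral types in linear time]\label{actual}
Consider the pure birth model with $r\ge b>0$ and $\max_i\delta_i(r)\le s$. Let
$\gamma$ be admissible, let $0<\eta<1$, and put
\[
u_0=\frac1\gamma\log\frac{180L^2}{\eta},\qquad
t_0=\frac1b\Big(L\log\big(2(1+s/\mu)^5\big)+\log\frac{720}{\eta^2}\Big).
\]
Then $\EE^x\|A^u(t)-\alpha\|_1\le\eta$ for every type $x$ of the founder, all
$u\ge u_0$ and all $t\ge t_0+u_0+u$.
\end{thm}

\begin{rem}
Here are two examples. An arbitrary additive landscape may be added to each.

(a) \emph{Stabilizing selection.} Let
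$r=-\frac\beta L(\sum_ib_iz_i-z_*)^2$ with $|b_i|\le1$, $z_*\in\RR$ and
$\beta>0$. Then $E_{ij}=-8\beta\, b_ib_jz_iz_j/L$, so $\eps\le8\beta/L$ and
$\s\le8\beta/\sqrt L$, although $\|E\|$ may be close to $8\beta$. For every
$\beta$ and all $L\ge(8\beta/\mu)^2$ we get $\gap\ge2\mu-4\beta/\sqrt L$. This
uses the fact that the spectral hypothesis is one-sided.

(b) \emph{Rugged landscapes.} Let
$r=\sum_{p\ge2}\beta_pL^{-(p-1)/2}\sum_{|I|=p}g_I\prod_{i\in I}z_i$ with
independent standard normal $g_I$, and put $\beta^2=\sum_pp^2\beta_p^2$. The
sums $\sum_j|E_{ij}|$ are typically of order $\sqrt L$, so conditions of
Dobrushin type fail. For a unit vector $v$, the Gaussian variable
$\ip{v,E(x)v}$ has variance
\[
16\sum_p\beta_p^2L^{1-p}\sum_{|I|=p}\Big(\sum_{i,j\in I,\ i\ne j}v_iv_j\Big)^2
\le16\beta^2/L .
\]
Take a union bound over $x$ and over a $\frac14$-net of the unit sphere with at
most $9^L$ points. It gives $\max_x\|E(x)\|\le20\beta$ with probability at least
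$1-2e^{-L/5}$. On this event (II) holds as soon as $\mu\ge20\beta$.
\end{rem}

\section{A Riccati equation for the reproductive values}
\label{sec:riccati}

Dividing $\A$ by $\mu$ only changes the unit of time, so \emph{from now on
$\mu=1$}. The numbers $\eps$ and $\s$ will be used only as upper bounds for the
quantities that define them.

Fix a positive function of product form, $h_0(x)=\prod_ih_{0,i}(x_i)$, and let
$h_t=\M_th_0$. For $h_0=\1$ this is the expected number of descendants after
time $t$. We usually suppress the arguments $(t,x)$, and a dot denotes
$\partial_t$. A superscript $k$ on a vector or matrix means evaluation at $x^k$.
Define
\[
c_i=q_i(x)\frac{h_t(x^i)}{h_t(x)},\qquad \bar c_i=c_i(x^i),\qquad
\cG f=\sum_kc_k\,D_kf .
\]
These are the rates and the generator of the retrospective chain with time
horizon $t$. If $f=\M_t(h_0F)/h_t$ for some $F:S\to\RR$, then \eqref{A} gives
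\begin{equation}\label{feq}
\dot f=\cG f,\qquad f|_{t=0}=F .
\end{equation}
Under strong selection the rates can be very large or very small. The only
uniform information we shall use is
\begin{equation}\label{cc}
c_i\,\bar c_i=\mu_i^2\ge1 .
\end{equation}

The central object is the symmetric matrix $K$ with $K_{ii}=0$ and
\[
1+K_{ij}=T_{ij}:=\frac{h_t(x)\,h_t(x^{ij})}{h_t(x^i)\,h_t(x^j)}\qquad(i\ne j).
\]
It measures the epistasis of the reproductive values, and it vanishes at $t=0$.
We also need
\[
\rho_i=\sum_kc_kK_{ik}^2,\qquad \cL_if=\sum_{k\ne i}c_kT_{ik}^2\,D_kf .
\]

We shall bound $K$ from above by a diagonal matrix. A \emph{weight} is a family
of positive functions $W_i(t,x)$ which are continuously differentiable in $t$,
and we put $\bar W_i=W_i(x^i)$. Families indexed by the sites, such as $c$,
$\bar c$, $\rho$ and $W$, are identified with diagonal matrices. Given a weight,
let
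\[
N=W-K,\qquad R=\Theta-E-K\circ E,
\]
where
\begin{equation}\label{Theta}
\Theta_i=\dot W_i-\cL_iW_i+(1-W_i)\rho_i
+c_i\Big(W_i+\frac{W_i^2}{\bar W_i}-W_i^2\Big)+2\bar c_iW_i .
\end{equation}
We call $R$ the \emph{remainder} of the weight.

\begin{thm}\label{riccati}
For every weight there are diagonal matrices $\Lambda,U_1,\dots,U_L$, depending
on $(t,x)$, with the following properties.

{\rm(a)} The matrix $N$ satisfies
\begin{equation}\label{Neq}
\dot N=\sum_kc_k\big(U_kN^kU_k-N\big)-\Lambda N-N\Lambda-NcN+R .
\end{equation}

{\rm(b)} If $\dot f=\cG f$, then the vector $\ph=(D_if)_{i}$ satisfies
\begin{equation}\label{pheq}
\dot\ph=\sum_kc_k\big(U_k\ph^k-\ph\big)-(\Lambda+Nc)\ph .
\end{equation}

{\rm(c)} The $i$-th column $\psi=Ke_i$ of $K$ satisfies
\begin{equation}\label{psieq}
\dot\psi=\sum_{k\ne i}c_kT_{ik}\big(U_k\psi^k-\psi\big)-(\Lambda+Nc)\psi
-(c_i+\bar c_i)\psi-\rho_ie_i+(E+K\circ E)e_i .
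\end{equation}
\end{thm}

The matrix $\Lambda$ contains sums of $L$ terms over which we have no control.
It drops out of all our estimates, because it enters the three equations in
matching ways. This leads to the following comparison principle.

\begin{prop}\label{compare}
Suppose that a weight has remainder $R\succ0$ on $[0,t_1)\times S$, where
$t_1\le\infty$. Then $N\succ0$ on this set. If $\dot f=\cG f$ and
$\ph=(D_if)_i$, then $a=\ip{\ph,N^{-1}\ph}$ satisfies
\begin{equation}\label{aineq}
\dot a\le\cG a-\ip{\ph,c\ph}.
\end{equation}
If in addition $R\succeq\gamma^2\bar c$, then
\begin{equation}\label{gradient}
\ph_i(t,x)^2\le W_i(t,x)\;e^{-2\gamma t}\max_y a(0,y).
\end{equation}
\end{prop}

Both statements are proved in Section \ref{subsec:derive}.

\begin{rem}
The landscape enters the equations only through $E$, which is why the strength
of selection plays no role. Nor is it used that $r$ is constant in time. If $r$
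depends continuously on time and (I) or (II) holds at all times, with the same
bounds $\eps$ and $\s$, then the proof of \eqref{eq:main} applies verbatim to
the mean matrix of the resulting process in a varying environment.
\end{rem}

\section{Proofs}
\label{sec:proofs}

\subsection{Deriving the equation}
\label{subsec:derive}

\begin{proof}[Proof of Theorem \ref{riccati}]
For distinct $i,j,k$ the definitions give
\begin{equation}\label{rules}
c_k(x^i)=c_kT_{ik},\qquad T_{ij}(x^i)=\frac1{T_{ij}},\qquad
c_i(x^{ij})=\frac{\bar c_i}{T_{ij}},\qquad
c_k(x^{ij})=c_kT_{ik}T_{jk}\frac{T_{ij}(x^k)}{T_{ij}} .
\end{equation}
Moreover $\partial_t\log h_t=r-\sum_kq_k+\sum_kc_k$, and $D_iD_jq_k=0$ for
$i\ne j$ and all $k$. Therefore
\[
\dot K_{ij}=T_{ij}E_{ij}+\sum_kT_{ij}\,D_iD_jc_k\qquad(i\ne j).
\]
By \eqref{rules}, a summand with $k\notin\{i,j\}$ equals
\[
c_k\big[T_{ik}T_{jk}K^k_{ij}+K_{ik}K_{jk}-K_{ij}(1+K_{ik}+K_{jk})\big].
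\]
The summand with $k=i$ equals $-K_{ij}[\bar c_i+c_i(1+K_{ij})]$, and similarly
for $k=j$. Writing $B_i=\sum_kc_kK_{ik}$, we obtain
\begin{equation}\label{Kij}
\dot K_{ij}=T_{ij}E_{ij}+(KcK)_{ij}+\sum_{k\notin\{i,j\}}c_kT_{ik}T_{jk}K_{ij}^k
-\Big(\sum_kc_k+B_i+B_j+\bar c_i+\bar c_j\Big)K_{ij}.
\end{equation}

Now put $\omega_k=W_k/\bar W_k$ and define diagonal matrices by
\[
(U_k)_{ii}=T_{ik}\quad(i\ne k),\qquad(U_k)_{kk}=-\omega_k,\qquad
\Lambda^\circ_i=B_i+\bar c_i+c_i\omega_i,\qquad\Lambda=\Lambda^\circ-cW .
\]
Since $K^k_{kj}=-K_{kj}/T_{kj}$ for $j\ne k$, we have
\begin{equation}\label{edge}
U_kK^kU_k\,e_k=\omega_k\,Ke_k .
\end{equation}
Hence \eqref{Kij} is the off-diagonal part of the matrix identity
\begin{equation}\label{Keq}
\dot K=E+K\circ E+KcK-\rho+\sum_kc_k\big(U_kK^kU_k-K\big)
-\Lambda^\circ K-K\Lambda^\circ .
\end{equation}
On the diagonal both sides vanish, because $(KcK)_{ii}=\rho_i$.

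(a) Substituting $K=W-N$ in \eqref{Keq}, except in the term $K\circ E$, gives
\eqref{Neq} with
\[
\Theta=\dot W+\rho-cW^2-\sum_kc_k\big(U_kW^kU_k-W\big)+2\Lambda^\circ W .
\]
As $T_{ik}^2-1=2K_{ik}+K_{ik}^2$, the $i$-th entry of the sum is
\[
\cL_iW_i+(2B_i+\rho_i)W_i+c_i\big(W_i^2/\bar W_i-W_i\big).
\]
The terms with $B_i$ cancel, and \eqref{Theta} results.

(b) For $k\ne i$ we have $D_kf(x^i)=\ph_i^k+\ph_k-\ph_i$. Therefore
\[
\begin{split}
\dot\ph_i&=\sum_{k\ne i}c_k\big[T_{ik}(\ph^k_i+\ph_k-\ph_i)-\ph_k\big]
-(c_i+\bar c_i)\ph_i\\
&=\sum_{k\ne i}c_kT_{ik}\ph_i^k+(Kc\ph)_i
-\Big(\sum_kc_k+B_i+\bar c_i\Big)\ph_i .
\end{split}
\]
This is \eqref{pheq}, because $(U_i\ph^i)_i=\omega_i\ph_i$ and
$Kc-\Lambda^\circ=-(\Lambda+Nc)$.

(c) Apply \eqref{Keq} to $e_i$. By \eqref{edge}, the sum over $k$ together with
the term $-K\Lambda^\circ e_i$ gives
\[
\sum_{k\ne i}c_k\big(T_{ik}U_k\psi^k-\psi\big)+c_i(\omega_i-1)\psi
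-\Lambda_i^\circ\psi
=\sum_{k\ne i}c_kT_{ik}\big(U_k\psi^k-\psi\big)-(c_i+\bar c_i)\psi .
\]
The terms $Kc\psi-\Lambda^\circ\psi$ combine as in (b).
\end{proof}

We shall repeatedly use that, for $N\succ0$ and all vectors $v,\xi$,
\begin{equation}\label{dual}
2\ip{v,\xi}-\ip{v,Nv}\le\ip{\xi,N^{-1}\xi},\qquad
\xi_j^2\le N_{jj}\,\ip{\xi,N^{-1}\xi}.
\end{equation}
In our case $N_{jj}=W_j$.

\begin{proof}[Proof of Proposition \ref{compare}]
At $t=0$ we have $N=W\succ0$. Suppose there is a first time at which $N(x)v=0$
for some $x$ and some $v\ne0$. At this time $N\succeq0$ on all of $S$, and
$\ip{v,\dot N(x)v}\le0$. But \eqref{Neq} gives
\[
\ip{v,\dot Nv}=\sum_kc_k\ip{U_kv,N^kU_kv}+\ip{v,Rv}>0,
\]
a contradiction. So $N\succ0$.

Now let $v=N^{-1}\ph$, so that $\dot a=2\ip{v,\dot\ph}-\ip{v,\dot Nv}$. When we
insert \eqref{Neq} and \eqref{pheq}, the terms with $\Lambda$ cancel and we get
\[
\dot a=\sum_kc_k\big[2\ip{U_kv,\ph^k}-\ip{U_kv,N^kU_kv}-a\big]
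-\ip{\ph,c\ph}-\ip{v,Rv}.
\]
By \eqref{dual} the sum is at most $\cG a$, which proves \eqref{aineq}. If
$R\succeq\gamma^2\bar c$, then \eqref{cc} shows that
\[
\ip{\ph,c\ph}+\ip{v,Rv}\ge\sum_i\big(c_i\ph_i^2+\gamma^2\bar c_iv_i^2\big)
\ge2\gamma\ip{\ph,v}=2\gamma a .
\]
Thus $\dot a\le\cG a-2\gamma a$. Since $\cG a\le0$ at a maximum of $a$, the
function $e^{2\gamma t}\max_xa$ is nonincreasing. Now \eqref{gradient} follows
from \eqref{dual}.
\end{proof}

\subsection{Choosing the weights}
\label{subsec:weights}

The aim of this subsection is the following statement.

\begin{prop}\label{weights}
Let $\gamma$ be admissible. Then there are a constant $w\ge2/3$ and a weight on
$[0,\infty)\times S$ such that $W_i=w$ at $t=0$, and
$W_i\le4w$ and $R\succeq\gamma^2\bar c$ everywhere.
\end{prop}

We begin with the term $K\circ E$. For $\beta>0$,
\[
v_iv_jK_{ij}E_{ij}\le\beta\,v_i^2c_jK_{ij}^2+\frac{v_j^2E_{ij}^2}{4\beta c_j}.
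\]
Summing over $i,j$ and using \eqref{cc}, we find that
\begin{equation}\label{Rbound}
R\ \succeq\ \Theta-\eps-\beta\rho-\frac{\s^2}{4\beta}\,\bar c .
\end{equation}
For a constant weight $W_i\equiv w<1$ we take $\beta=1-w$. Then $\rho$
disappears, and
\begin{equation}\label{Rconst}
R\ \succeq\ w(2-w)\,c+\Big(2w-\frac{\s^2}{4(1-w)}\Big)\bar c-\eps .
\end{equation}

\begin{proof}[Proof of Proposition \ref{weights} under {\rm(II)}]
Take $W_i\equiv2/3$. Then $R\succeq\frac89c+\frac7{12}\bar c-1\succeq\frac14\bar
c$, because $\frac89c_i+\frac13\bar c_i\ge2\sqrt{8/27}>1$.
\end{proof}

Constant weights do not reach the value $4$. Under (I) we let the weight adapt
to the rates, and we keep the pair $(p,\bar p)=(W_i,\bar W_i)$ inside an ellipse
through the point $(2,2)$. For $p,\bar p>0$ put
\[
z=\frac{p+\bar p}2,\qquad d=\frac{p-\bar p}2,\qquad
\Phi(p,\bar p)=z^2+\frac{d^2}{10},\qquad\nu=\frac d{10z}.
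\]
Then $|\nu|\le1/10$ and $\nabla\Phi=z\,(1+\nu,1-\nu)$. Further let
\[
\begin{split}
J&=(1+\nu)\big(p+p^2/\bar p-p^2\big)+(1-\nu)(2\bar p-\gamma^2),\\
\bar J&=(1-\nu)\big(\bar p+\bar p^2/p-\bar p^2\big)+(1+\nu)(2p-\gamma^2).
\end{split}
\]
The next lemma is the source of the sharp constant. Its last inequality is an
equality at $p=\bar p=2$.

\begin{lem}\label{ellipse}
Let $0<\gamma\le1$ and $\theta=4-\gamma^2$. If $\Phi(p,\bar p)=4$, then
$J,\bar J\ge1/2$ and $J\bar J\ge\theta^2$.
\end{lem}

\begin{proof}
By symmetry we may assume $d\ge0$. Since $d<z$ we have $1.9\le z\le2$. Put
$n=p+\bar p-p\bar p=z(2-z)+d^2\ge d^2$. Then
\[
J=(1+\nu)\frac{np}{\bar p}+(1-\nu)(2\bar p-\gamma^2),\qquad
\bar J=(1-\nu)\frac{n\bar p}p+(1+\nu)(2p-\gamma^2).
\]

Suppose $d\ge1$. Then $n\ge1$ and $p\ge2.9$. Hence
$J\ge p/\bar p+1.8\,\bar p-1\ge2\sqrt{1.8\,p}-1>3.5$ and $\bar J\ge2p-1\ge4.8$,
so that $J\bar J>16$.

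Suppose $d\le1$. Then $z\ge1.97$ and $p\ge\bar p\ge0.97$, whence
$J,\bar J\ge0.9\cdot0.94>1/2$. Let $\theta'=2z-\gamma^2$. As
$2-z=d^2/(10(2+z))\le d^2/39$, we have $\theta'\ge\theta-0.06\,d^2\ge2.94$.
Consequently $\sqrt{\theta'^2-4d^2}\ge2.15$ and
\[
\sqrt{(2p-\gamma^2)(2\bar p-\gamma^2)}=\sqrt{\theta'^2-4d^2}
=\theta'-\frac{4d^2}{\theta'+\sqrt{\theta'^2-4d^2}}\ge\theta-0.86\,d^2 .
\]
The Cauchy--Schwarz inequality and the bound $\nu\le d/19$ now give
\[
\sqrt{J\bar J}\ge\sqrt{1-\nu^2}\;\big(n+\theta-0.86\,d^2\big)
\ge\big(1-d^2/361\big)\big(\theta+0.14\,d^2\big)\ge\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights} under {\rm(I)}]
The hypothesis says that $\gamma\le1$ and $\eps+C\s\le\theta=4-\gamma^2$. We may
assume $\s>0$, since otherwise $E\equiv0$ and we can use the bounds $\eps=0$,
$\s=1/C$. Put $\kappa=600$, and note that $\s\le1/5000$ and $\kappa\s\le0.12$.

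\smallskip
\emph{Step 1: The weight.} Let $W$ be the solution of
\begin{equation}\label{Weq}
\dot W_i=\cL_iW_i+\rho_iW_i+\ell_i,\qquad W_i|_{t=0}=1,
\end{equation}
where
\[
\ell_i=\eps+\s-c_i\Big(W_i+\frac{W_i^2}{\bar W_i}-W_i^2\Big)
-\bar c_i\Big(2W_i-\gamma^2-\frac{\s^2}4\Big).
\]
This is a finite system of ordinary differential equations, locally Lipschitz on
the set where all $W_i(x)$ are positive. Let $[0,t_1)$ be its maximal interval of
existence in that set. There $\Theta=\rho+\eps+\s+(\gamma^2+\s^2/4)\bar c$, so
\eqref{Rbound} with $\beta=1$ gives
\begin{equation}\label{Rgood}
R\succeq\s+\gamma^2\bar c .
\end{equation}
By Proposition \ref{compare}, $N\succ0$ on $[0,t_1)$. It remains to show that
$W_i\le4$ and $t_1=\infty$.

\smallskip
\emph{Step 2: The columns of $K$.} The difficulty is the term $\rho_iW_i$ in
\eqref{Weq}, for which we have no pointwise bound. We compensate it with the
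help of
\[
a_i=\ip{\psi,N^{-1}\psi},\qquad\psi=Ke_i .
\]
Let $v=N^{-1}\psi$ and $\xi=(E+K\circ E)e_i$. Using \eqref{Neq}, \eqref{psieq} and
$\ip{\psi,c\psi}=\rho_i$, we compute $\dot a_i=2\ip{v,\dot\psi}-\ip{v,\dot Nv}$ as
\[
\begin{split}
\dot a_i={}&\sum_{k\ne i}c_k\big[2T_{ik}\ip{U_kv,\psi^k}-\ip{U_kv,N^kU_kv}
-(2T_{ik}-1)a_i\big]-c_i\ip{U_iv,N^iU_iv}\\
&-(c_i+2\bar c_i)a_i-\rho_i-2\rho_iv_i+2\ip{v,\xi}-\ip{v,Rv}.
\end{split}
\]
By \eqref{dual} and $2T_{ik}-1=T_{ik}^2-K_{ik}^2$, the sum is at most
$\cL_ia_i+\rho_ia_i$. The $i$-th coordinate of the equation $Nv=\psi$ reads
$W_iv_i=a_i$, so $v_i\ge0$. By \eqref{Rgood}, the last two terms together are at
most $|\xi|^2/\s$.

Suppose that, at some time, all $a_i$ are at most $\s$ and all $W_j$ are at most
$4$. Then \eqref{dual} gives $K_{ij}^2\le4\s$, so $|K_{ij}|\le1/2$ and
$|\xi|\le\frac32\s$. At such a time we therefore have, on all of $S$,
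\begin{equation}\label{aieq}
\dot a_i\le\cL_ia_i-(1-\s)\rho_i-(c_i+2\bar c_i)a_i+\tfrac94\s .
\end{equation}

\smallskip
\emph{Step 3: The Lyapunov function.} Let $\chi(a)=\kappa a+\kappa^2a^2$,
$\bar a_i=a_i(x^i)$ and
\[
\Psi_i=\Phi(W_i,\bar W_i)+\chi(a_i)+\chi(\bar a_i).
\]
We claim that
\begin{equation}\label{claim}
a_i<\s\quad\text{and}\quad\Psi_i<4\qquad\text{on $[0,t_1)\times S$, for all $i$.}
\end{equation}
At $t=0$ we have $a_i=0$ and $\Psi_i=1$. If \eqref{claim} fails, consider the
first time at which it does. At this time both inequalities hold weakly
everywhere. In particular $W_i\le W_i+\bar W_i\le4$, so $|K_{ij}|\le1/2$ and
\eqref{aieq} is available.

If $a_i=\s$ at some $x$, then $\cL_ia_i\le0$ there. Since
$c_i+2\bar c_i\ge2\sqrt2>\frac94$, we get $\dot a_i<0$ from \eqref{aieq}, which
is impossible. Hence $\Psi_i=4$ and $\dot\Psi_i\ge0$ for some $i$ and $x$. We fix
these, omit the index $i$, and write $(p,\bar p)=(W_i,\bar W_i)$. As a function
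of $(p,\bar p,a,\bar a)$, $\Psi$ has its first two partial derivatives in
$(0,2.2]$ and its last two in $[\kappa,2\kappa]$. We bound $\dot\Psi$ by inserting
\eqref{Weq} and \eqref{aieq}, at $x$ and at $x^i$, and dropping the terms
$-(c_i+2\bar c_i)a_i$. Three groups of terms remain.

\smallskip
(i) \emph{Terms with $\cL_i$.} These add up to
\[
\sum_{k\ne i}c_k\sum_{y\in\{p,\bar p,a,\bar a\}}\tau_{k,y}\;\partial_y\Psi\;D_ky ,
\]
where $\tau_{k,y}=T_{ik}^2$ for $y=p,a$ and, by \eqref{rules},
$\tau_{k,y}=T_{ik}^{-1}$ for $y=\bar p,\bar a$. In either case
$|\tau_{k,y}-1|\le3|K_{ik}|$. Since $\Psi$ is a quadratic polynomial and is
maximal at $x$,
\[
0\ge D_k\Psi\ge\sum_y\partial_y\Psi\,D_ky+\frac{(D_kp)^2+(D_k\bar p)^2}{20}
+\kappa^2\big((D_ka)^2+(D_k\bar a)^2\big).
\]
So the inner sum above is at most
\[
\sum_{y=p,\bar p}\Big(6.6\,|K_{ik}|\,|D_ky|-\frac{(D_ky)^2}{20}\Big)
+\sum_{y=a,\bar a}\Big(6\kappa\,|K_{ik}|\,|D_ky|-\kappa^2(D_ky)^2\Big)
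\le(436+18)K_{ik}^2 .
\]
This group therefore contributes at most $454\rho_i$.

\smallskip
(ii) \emph{Terms with $\rho_i$.} By \eqref{rules},
$\rho_i(x^i)=\sum_{k\ne i}c_kK_{ik}^2/T_{ik}\le2\rho_i$. The terms coming from
\eqref{Weq} are thus at most
$2\rho_i(p\,\partial_p\Phi+\bar p\,\partial_{\bar p}\Phi)=4\rho_i\Phi\le16\rho_i$.
Those coming from \eqref{aieq} are at most $-\kappa(1-\s)\rho_i\le-500\rho_i$.
Hence groups (i) and (ii) together are nonpositive.

\smallskip
(iii) \emph{The other terms.} The constants $\frac94\s$ contribute at most
$9\kappa\s=5400\,\s$. The terms with $\ell_i$ contribute $z\,\Xi$, where
\[
\begin{split}
\Xi&=(1+\nu)\ell_i(x)+(1-\nu)\ell_i(x^i)\\
&=2(\eps+\s)-c_i\big(J-(1-\nu)\s^2/4\big)-\bar c_i\big(\bar J-(1+\nu)\s^2/4\big).
\end{split}
\]
Write $(p,\bar p)=\tau(p_0,\bar p_0)$ with $\Phi(p_0,\bar p_0)=4$, and let
$J_0,\bar J_0$ be the values of $J,\bar J$ at $(p_0,\bar p_0)$. Since $\Psi=4$,
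\[
1\ge\tau\ge\tau^2\ge1-\chi(\s)/2\ge1-\kappa\s .
\]
In particular $z\ge1.9\,\tau\ge1$. Scaling does not change $\nu$, and
$\tau^2\le\tau$, so $J\ge\tau J_0-1.1(1-\tau)$. As $J_0\ge1/2$ by Lemma
\ref{ellipse}, it follows that
\[
J-(1-\nu)\s^2/4\ge(1-\kappa\s)J_0-1.5\,\kappa\s\ge(1-4\kappa\s)J_0 ,
\]
and likewise for $\bar J$. By \eqref{cc} and Lemma \ref{ellipse},
$c_iJ_0+\bar c_i\bar J_0\ge2\theta$. Therefore
\[
\Xi\le2(\eps+\s)-2(1-4\kappa\s)\theta\le2(1+16\kappa-C)\s\le-20000\,\s .
\]

Altogether $\dot\Psi\le5400\,\s-20000\,\s<0$. This contradiction proves
\eqref{claim}, and with it $W_i\le4$.

\smallskip
\emph{Step 4: Global existence.} At a point $x$ where $W_i$ is minimal we have
$\cL_iW_i\ge0$ and $W_i\le\bar W_i$, so that
$\dot W_i\ge-2(c_i+\bar c_i)W_i$. The rates are bounded on bounded time intervals.
On such intervals the weights thus stay in a compact subset of $(0,\infty)$, and
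so $t_1=\infty$. In view of \eqref{Rgood}, the proposition holds with $w=1$.
\end{proof}

\subsection{Application to the branching process}
\label{subsec:appl}

We can now prove the four theorems of Section \ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t>0$, types $x,y$ and sites $i,j$. Let $F$ be the indicator of the set of
sequences that differ from $y$ at site $j$, so that $\sum_k(D_kF)^2\equiv1$. For
any positive $h_0$ of product form, \eqref{feq} and Propositions \ref{compare} and
\ref{weights} show that $f=\M_t(h_0F)/\M_th_0$ satisfies
\[
|f(x^i)-f(x)|\le2e^{-\gamma t}.
\]
Given $\vartheta>0$, we let $h_0$ tend, through product functions, to the function
that equals $1$ at $y$, $\vartheta$ at $y^j$ and $0$ elsewhere. The bound then
holds for
\[
f=\frac{\vartheta Q}{1+\vartheta Q},\qquad
Q(\cdot)=\frac{\M_t(\cdot,y^j)}{\M_t(\cdot,y)} .
\]
The choice $\vartheta=(Q(x)Q(x^i))^{-1/2}$ turns it into
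\[
\tanh\bigg(\frac14\,\Big|\log
\frac{\M_t(x^i,y^j)\,\M_t(x,y)}{\M_t(x^i,y)\,\M_t(x,y^j)}\Big|\bigg)
\le2e^{-\gamma t}.
\]
Joining $x$ to $x'$ and $y$ to $y'$ by paths of length at most $L$, we can write
each logarithm in the definition of $\Delta(t)$ as a sum of at most $L^2$
logarithms of this kind. Since $\operatorname{artanh}v\le1.1\,v$ for
$0\le v\le1/2$, we obtain \eqref{eq:main}.

Finally, let $f$ be an eigenfunction of $\G$ with eigenvalue $-\gap$. Then
$\ip{\alpha,f}=0$, and \eqref{PF} gives
$e^{-t\gap}\max|f|\le(e^{\Delta(t)}-1)\max|f|$. Letting $t\to\infty$ shows that
$\gap\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $0<\eta\le1$ with $\eps,\s\le\eta$. Take $h_0=\1$ and the constant weight
$w=\eta/2$. By \eqref{Rconst} and \eqref{cc},
\[
R\succeq\eta\big(\tfrac34c+\tfrac12\bar c-1\big)\succeq\eta\big(\sqrt{3/2}-1\big)
\succ0 .
\]
So $K\prec w$ at all times. Since $e^{-\lambda t}h_t\to h$, the matrix $K$ formed
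with $h$ satisfies $K\preceq w$. For the rest of this proof $c$ and $K$ are formed
with $h$.

We use a discrete Bochner argument as in \cite{BCDP}. For $f:S\to\RR$ and
$\ph_i=D_if$,
\[
(\G f)^2=\sum_{i\ne k}c_ic_k\big(1+\tfrac12K_{ik}\big)\ph_i\ph_k
+|c\ph|^2-\tfrac12\ip{c\ph,Kc\ph}.
\]
The function $\alpha\,c_ic_k(1+\frac12K_{ik})$ is proportional to
$m\,q_iq_k\,[h(x^i)h(x^k)+h(x)h(x^{ik})]$. It is therefore constant on each square
$\{x,x^i,x^k,x^{ik}\}$, and the sum of $\ph_i\ph_k$ over such a square is
$(D_iD_kf)^2$. So the first sum has nonnegative mean under $\alpha$. Moreover
$\alpha\,c_i\ph_i^2$ is invariant under $x\mapsto x^i$. Hence
\[
\begin{split}
\ip{\alpha,(\G f)^2}&\ge\Big(1-\frac w2\Big)\sum_i\ip{\alpha,c_i^2\ph_i^2}
=\Big(1-\frac w2\Big)\sum_i\Big\langle\alpha,\frac{c_i+\bar c_i}2\,c_i\ph_i^2
\Big\rangle\\
&\ge\Big(1-\frac w2\Big)\sum_i\ip{\alpha,c_i\ph_i^2}=(2-w)\,\ip{\alpha,-f\,\G f}.
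\end{split}
\]
Applied to an eigenfunction, this gives $\gap\ge2-\eta/2$. Now let $\eta$ decrease
to $\max(\eps,\s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nothreshold}]
Take $h_0=\1$, the weight of Proposition \ref{weights}, and
\[
f=\M_tF/h_t,\qquad V=\M_t(F^2)/h_t-f^2 .
\]
By \eqref{feq}, $\dot V=\cG V+\ip{\ph,c\ph}$, and $V=0$ at $t=0$. Together with
\eqref{aineq} this shows that $\max_x(V+a)$ is nonincreasing. Hence
$V\le\max_xa(0,x)\le\frac32\sum_i\delta_i(F)^2$. As $t\to\infty$, $V$ tends to
$\Var_\pi(F)$, which gives the first bound.

For the rates $c_i$ of $\G$, reversibility and \eqref{cc} give
$\alpha(x)c_i(x)=\mu_i\sqrt{\alpha(x)\alpha(x^i)}$, so that
$\ip{\alpha,c_i}\le\mu_i$. The second bound now follows from the Poincar\'e
inequality
$\gap\cdot\Var_\alpha(F)\le\frac12\sum_i\ip{\alpha,c_i(D_iF)^2}$.

For the third, let $F_0=F-\ip{\alpha,F}$. Second-order perturbation theory for a
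simple eigenvalue gives $\lambda_F''(0)=2\ip{\alpha,F_0\,(-\G)^{-1}F_0}$. This lies
between $0$ and $2\Var_\alpha(F)/\gap$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actual}]
We first bound the oscillation of $h$. Form $c$ and $K$ with $h$, fix $i$, and let
$x$ maximize $c_i=h(x^i)/h(x)$. Then $c_i\ge1$, and $K_{ik}\le0$ for all $k$ by
\eqref{rules}. Applying $D_i$ to the equation $\lambda=r-L+\sum_kc_k$ gives
\[
0=D_ir+\sum_kc_kK_{ik}+c_i^{-1}-c_i ,
\]
whence $c_i\le1+s$. With $H=(1+s)^L$ we conclude that $\max h\le H\min h$. In
particular $h\ge1/H$ and $\M_v\1\le He^{\lambda v}$ for all $v\ge0$.

Next we bound the second moment of the population size. For binary splitting at
rate $r$,
\[
\EE^x|X(T)|^2=\M_T\1(x)+\int_0^T\M_v\big[2r\,(\M_{T-v}\1)^2\big](x)\,dv .
\]
Since $\M_vr=\partial_v\M_v\1$ and $\lambda\ge b>0$, integration by parts yields
$\int_0^\infty e^{-2\lambda v}\M_vr\,dv\le2H$. Hence
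\begin{equation}\label{second}
\EE^x|X(T)|^2\le5H^3e^{2\lambda T}.
\end{equation}

Now put $T=t-t_0$ and condition on the population at time $t_0$. Let its types be
$x^{(1)},\dots,x^{(n)}$, and let $\EE'$ denote the conditional expectation. Let
$Y(y)$ be the number of individuals at time $t$ whose ancestor at time $t-u$ has
type $y$. Then $A^u(t)=Y/\|Y\|_1$ and
\[
\EE'Y(y)=\sum_{l=1}^n\M_{T-u}(x^{(l)},y)\;\M_u\1(y).
\]
Put $Z=e^{\lambda T}\sum_lh(x^{(l)})\ge ne^{\lambda T}/H$. Both $u$ and $T-u$ are at
least $u_0$, so $\Delta(u)$ and $\Delta(T-u)$ are at most $\eta/20$ by Theorem
\ref{main}. By \eqref{PF},
\[
\|\EE'Y/Z-\alpha\|_1\le e^{\eta/10}-1\le\eta/8 .
\]
The $n$ subtrees are independent, so the Cauchy--Schwarz inequality and
\eqref{second} give
\[
\EE'\|Y-\EE'Y\|_1\le\big(5\cdot2^LH^3n\big)^{1/2}e^{\lambda T}.
\]
As $\|A^u(t)-\alpha\|_1\le2\|Y/Z-\alpha\|_1$, we arrive at
\[
\EE'\|A^u(t)-\alpha\|_1\le\frac\eta4+2\Big(\frac{5\cdot2^LH^5}n\Big)^{1/2}.
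\]
Finally, $n=|X(t_0)|$ stochastically dominates a Yule process of rate $b$ at time
$t_0$. The latter is geometric with parameter
$P=e^{-bt_0}=\eta^2/(720\cdot2^LH^5)$. Therefore
$\EE^x\,n^{-1/2}\le\sum_{k\le1/P}Pk^{-1/2}+\sqrt P\le3\sqrt P$, and the last term
has expectation at most $\eta/2$.
\end{proof}

\end{document}
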